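\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demi}{\tfrac12}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary evaluation of the second toroidal moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M35, 11A07}
\keywords{Dirichlet $L$-functions, toroidal family, Hurwitz zeta function,
toric congruences}

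\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Fouvry,
Kowalski and Michel for the mean of $L(\demi,\chi^a)L(\demi,\chi^b)$ over the
characters modulo a prime. It uses neither the approximate functional equation
nor the Riemann Hypothesis over finite fields. We also correct the constant
term when $a=-b$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

Toroidal families of $L$-functions were introduced by Fouvry, Kowalski and
Michel~\cite{FKM}. Their main theorem evaluates, with a power saving, the
moment
$$
M_{a,b}(q)=\frac1{q-1}\sum_{\chi\mods q}L(\demi,\chi^a)L(\demi,\chi^b)
$$
for fixed non-zero integers $a$, $b$ and a large prime~$q$. The proof starts
from the approximate functional equation, separately for even and odd
characters. The resulting sums are cut into dyadic boxes, and several cases are
distinguished according to the signs of $a$, $b$ and the shape of the box.
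Three estimates are imported: Weil's bound for exponential sums, a theorem of
Pierce~\cite{Pierce} on monomial congruences, and a lattice point count.

The purpose of this paper is to give a shorter proof which imports none of
them.

\begin{theorem}[Second toroidal moment]\label{th-1}
Let $a$, $b$ be non-zero integers and put
$$
\delta=\frac{1}{29(|a|+|b|)}.
$$
The following formulas hold for all primes~$q$, with implicit constants
depending on $a$ and~$b$.
\par
\emph{(1)} If $a+b=0$, then
$$
M_{a,b}(q)=\log q+\kappa(a)+O(q^{-\delta}),\qquad
\kappa(a)=\begin{cases}
\gamma-\log 8\pi-\frac{\pi}{2}&\text{ if $a$ is even},\\
\gamma-\log 8\pi&\text{ if $a$ is odd},
\end{cases}
$$
where $\gamma$ is Euler's constant.
\par
\emph{(2)} If $a+b\neq0$, then
$$
M_{a,b}(q)=\alpha(a,b)+O(q^{-\delta}),\qquad
\alpha(a,b)=\begin{cases}
\zeta\bigl(\frac{|a|+|b|}{2(a,b)}\bigr)&\text{ if $ab<0$},\\
1&\text{ if $ab>0$}.
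\end{cases}
$$
\end{theorem}

The idea is as follows. By partial summation, $M_{a,b}(q)$ is \emph{exactly} an
integral, against $(xy)^{-3/2}\,dx\,dy$, of the discrepancy of the solutions of
$m^an^b\equiv1\mods q$ in the box $(0,x]\times(0,y]$. In very small boxes the
congruence is an equation, and this gives the main term. In a box of side~$N$,
the trivial bound $O(N)$ for the discrepancy only just fails to make the rest
of the integral small, so any power saving is enough. When $a+b\neq0$, one
application of H\"older's inequality gives the bound $O(N^{13/14}\log q)$ for
all $N\leq q$ at once. Its only algebraic input is that a non-zero polynomial
of bounded degree has a bounded number of roots. When $a+b=0$, the solutions
lie on lines modulo~$q$, which are treated directly.

\begin{remark}
(1) In the arXiv version of~\cite[Th.\,1.1]{FKM}, the constant term in
part~(1) is said to be independent of~$a$, and the value given is
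$\gamma-\log8\pi-\pi/2$. This is correct for even~$a$ only. For $a=1$, our
value agrees with the classical formula of Heath-Brown~\cite{HB1}. The missing
$\pi/2$ comes from the characters with $\chi^a$ odd, for which
$(\Gamma'/\Gamma)(\frac14)$ must be replaced by
$(\Gamma'/\Gamma)(\frac34)=(\Gamma'/\Gamma)(\frac14)+\pi$. Apart from this
correction, Theorem~\ref{th-1} is the full statement of~\cite{FKM}, with the
value $c=1/29$ for the absolute constant there.

(2) Besides basic properties of the gamma and zeta functions, we quote two
textbook results, both only for part~(1): Minkowski's bound for the shortest
vector of a plane lattice, and Hurwitz's formula~\eqref{eq-hurwitz}. The latter
serves only to compute~$\kappa(a)$.
\end{remark}

After discussing earlier work, we bound a fourth moment of exponential sums in
Section~\ref{sec-exp} and estimate discrepancies in Section~\ref{sec-count}.
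Section~\ref{sec-start} relates these to $L$-functions. The last two sections
deduce the two parts of Theorem~\ref{th-1}.

\subsection*{Notation}

Implicit constants depend at most on $a$ and~$b$, so we may and do assume that
$q$ is large in terms of $a$ and~$b$. We write $e(z)=e^{2i\pi z}$ and $|S|$ for
the cardinality of a set~$S$, and we identify $\Fqt$ with $\{1,\ldots,q-1\}$.
All characters, including the trivial one, have modulus~$q$.

The theorem is unchanged if we exchange $a$ and $b$, or change both signs
(replace $\chi$ by~$\bar\chi$). We therefore assume throughout that
$$
(a,b)=(-\ell,k),\qquad 1\leq|\ell|\leq k.
$$
Thus $a+b=0$ means that $\ell=k$. We put
$$
H=\{(m,n)\in(\Fqt)^2\,\mid\, n^k=m^{\ell}\}.
$$
Each row and each column of $(\Fqt)^2$ contains at most $k$ points of~$H$.
In~$\Fq$, we agree that $0^{\ell}=0$ even if $\ell<0$.

\section{Related works}

Nothing in this section is needed for the proof.

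\begin{enumerate}
\item Munsch and Shparlinski~\cite{MS} treat the case $a+b=0$ with much more
uniformity, allowing subgroups of characters of growing index. Berta and zur
Verth~\cite{BV} adapt the proof of~\cite{FKM} to twisted moments, and Fouvry,
Kowalski, Michel and Sawin~\cite{FKMS} study three factors. We do not recover
these extensions.

\item The closest predecessor of our main estimate,
Proposition~\ref{pr-curve}, is the theorem of Pierce~\cite[Th.\,4]{Pierce},
which builds on work of Heath-Brown~\cite{HB2}. It bounds the number of points
of~$H$ in $[1,N]^2$ by $O(N^{11/12}(\log q)^{1/4})$ for
$N\leq\frac12q^{3/4}$. Our argument belongs to the same circle of Burgess-type
ideas, and our exponent is weaker. What we gain is an asymptotic formula valid
up to $N=q$, which also does the work of the Weil bound in~\cite{FKM}.

\item The shift $m\mapsto m+rs$ followed by H\"older's inequality goes back to
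Vinogradov and Karatsuba. We use it in the form developed by Friedlander and
Iwaniec~\cite{FI} and by Fouvry and Michel~\cite{FM}; see~\cite{FKMS2} for
general trace functions with monomial arguments. Here it is applied to Gaussian
periods, whose fourth moment reduces to a counting problem by the averaging
device of Kloosterman and Mordell. We also avoid completing one of the two
variables, which is what makes the bound non-trivial for $N\leq q^{1/2}$.

\item The use of the Hurwitz zeta function for the mean square of Dirichlet
$L$-functions is classical. In particular, the first formula of
Proposition~\ref{pr-diagonal} is known with a complete asymptotic expansion
(see~\cite{HB1} and~\cite{KM}). The second follows from the first and the known
mean square over even characters (see~\cite{MS}). The lattice point count of
Proposition~\ref{pr-line} is also standard. We include short proofs of both
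propositions.
\end{enumerate}

\section{Exponential sums}\label{sec-exp}

We assume in this section that $\ell\neq k$. The following lemma is the only
place where this assumption enters our estimates.

\begin{lemma}\label{lm-roots}
Let $s_1,\ldots,s_4\in\Fq$, and suppose that one of them differs from the other
three. There are $O(1)$ elements $t\in\Fq$ for which the system
\begin{equation}\label{eq-system}
n_i^k=u(t+s_i)^{\ell}\quad(1\leq i\leq4),\qquad n_1+n_2=n_3+n_4
\end{equation}
has a solution with $u,n_1,\ldots,n_4\in\Fqt$.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of~$\Fq$. It contains $k$ distinct $k$-th roots
of unity, since $q\nmid k$. The product
\begin{equation}\label{eq-product}
\prod_{\xi_1^k=\cdots=\xi_4^k=1}(\xi_1Y_1+\xi_2Y_2-\xi_3Y_3-\xi_4Y_4)
\end{equation}
is unchanged when any one variable is multiplied by such a root. Hence it
equals $P(Y_1^k,\ldots,Y_4^k)$ for a homogeneous polynomial $P$ of
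degree~$k^3$. Every $t$ as in the statement is then a zero of the rational
function
$$
Q(T)=P\bigl((T+s_1)^{\ell},\ldots,(T+s_4)^{\ell}\bigr),
$$
whose degree is $O(1)$. It remains to see that $Q\neq0$.

Say that $s_1$ differs from the others, and substitute $T=\tau^k-s_1$. Then
$(T+s_1)^{\ell}$ is the $k$-th power of $Y_1=\tau^{\ell}$. For $i\geq2$, the
binomial series shows that $(T+s_i)^{\ell}=(s_i-s_1+\tau^k)^{\ell}$ is the
$k$-th power of some $Y_i\in K[[\tau^k]]$. As $\ell<k$ and $\ell\neq0$, we have
$Y_1\notin K[[\tau^k]]$. So no factor of~\eqref{eq-product} vanishes in the
field $K((\tau))$, and $Q(\tau^k-s_1)\neq0$.
\end{proof}

Let $X$ be an integer with $1\leq X<q$. For $z,t\in\Fq$ and $u\in\Fqt$, define
$$
G(z)=\sum_{\substack{n\in\Fqt\\ n^k=z}}e\Bigl(\frac nq\Bigr),\qquad
B(u,t)=\sum_{s=1}^XG\bigl(u(t+s)^{\ell}\bigr).
$$
Note that
\begin{equation}\label{eq-dilate}
G(v^kz)=\sum_{\substack{n\in\Fqt\\ n^k=z}}e\Bigl(\frac{vn}q\Bigr)
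\qquad\text{for } v\in\Fqt.
\end{equation}

\begin{proposition}\label{pr-fourth}
For any subset $\mathcal T\subset\Fq$, we have
$$
\sum_{t\in\mathcal T}\sum_{u\in\Fqt}|B(u,t)|^4\ll q\,(|\mathcal T|X^2+X^4).
$$
\end{proposition}

\begin{proof}
Replace $u$ by $uv^k$, average over $v\in\Fqt$ and apply~\eqref{eq-dilate}.
After adding the non-negative term $v=0$, we see that the sum is at most
$$
\frac1{q-1}\sum_{t\in\mathcal T}\sum_{u\in\Fqt}\sum_{v\in\Fq}
\Bigl|\sum_{s=1}^X\sum_{\substack{n\in\Fqt\\ n^k=u(t+s)^{\ell}}}
e\Bigl(\frac{vn}q\Bigr)\Bigr|^4.
$$
By orthogonality, this is $q/(q-1)$ times the number of solutions
of~\eqref{eq-system} with $t\in\mathcal T$, $1\leq s_i\leq X$ and
$u,n_i\in\Fqt$. Each $(t,s_1,\ldots,s_4)$ extends to at most $k^4q$ solutions.
There are $O(X^2)$ quadruples $(s_i)$ in which every value is repeated, and for
these we allow all $t\in\mathcal T$. For each of the others,
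Lemma~\ref{lm-roots} leaves $O(1)$ values of~$t$.
\end{proof}

\section{Toric congruences in boxes}\label{sec-count}

For $S\subset(\Fqt)^2$ and real numbers $0\leq x,y\leq q$, we put
$$
C_S(x,y)=|\{(m,n)\in S\,\mid\, m\leq x,\ n\leq y\}|,\qquad
D_S(x,y)=C_S(x,y)-\frac yq\,C_S(x,q).
$$

\subsection{The non-linear case}

\begin{proposition}\label{pr-curve}
Suppose that $\ell\neq k$. For $1\leq N\leq q$ and $0\leq x,y\leq N$, we have
$$
D_H(x,y)\ll N^{13/14}\log q.
$$
\end{proposition}

\begin{proof}
At the cost of an error $O(1)$, we may assume that $x$ and $y$ are integers
less than~$q$.

\textbf{Step 1: shifting.} For $1\leq n<q$, we have the Fourier expansion
$$
\mathbf 1_{n\leq y}-\frac yq=\sum_{h\in\Fqt}\beta(h)e\Bigl(\frac{hn}q\Bigr),
\qquad \beta(h)=\frac1q\sum_{j=1}^ye\Bigl(-\frac{hj}q\Bigr).
$$
Summation of the geometric series and Parseval's identity give respectively
\begin{equation}\label{eq-beta}
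\sum_h|\beta(h)|\ll\log q,\qquad \sum_h|\beta(h)|^2\leq\frac Nq.
\end{equation}
We have $D_H(x,y)=\sum_{m=1}^xF(m)$, where, for any $m\in\Zz$,
$$
F(m)=\sum_{\substack{n\in\Fqt\\ n^k=m^{\ell}}}
\Bigl(\mathbf 1_{n\leq y}-\frac yq\Bigr)
=\sum_{h\in\Fqt}\beta(h)G(h^km^{\ell})
$$
by~\eqref{eq-dilate}. Put $R=\lfloor N^{2/7}\rfloor$ and
$X=\lfloor N^{9/14}\rfloor$. Since $|F|\leq k$, we have
$$
D_H(x,y)=\frac1{RX}\sum_{r=1}^R\sum_{s=1}^X\sum_{m=1}^xF(m+rs)+O(RX).
$$
Now $h^k(m+rs)^{\ell}=h^kr^{\ell}(m/r+s)^{\ell}$ in~$\Fq$. Hence
\begin{equation}\label{eq-shift}
D_H(x,y)\ll\frac1{RX}\sum_{u\in\Fqt}\sum_{t\in\mathcal T}\nu(u,t)|B(u,t)|+RX,
\qquad
\nu(u,t)=\sum_{\substack{h,\,m,\,r\\ h^kr^{\ell}=u,\ m/r=t}}|\beta(h)|.
\end{equation}
Here $h\in\Fqt$, $1\leq m\leq x$ and $1\leq r\leq R$, and $\mathcal T$ is the
set of the quotients $m/r$ in~$\Fq$. Note that $|\mathcal T|\leq NR\ll X^2$.

\textbf{Step 2: multiplicities.} We claim that
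\begin{equation}\label{eq-nu}
\sum_{u,t}\nu(u,t)\ll NR\log q,\qquad
\sum_{u,t}\nu(u,t)^2\ll\frac{N^2R}{q}(\log q)^2.
\end{equation}
The first bound is immediate from~\eqref{eq-beta}. The second sum equals
$\sum_{r,r'\leq R}A(r,r')W(r,r')$, where
$$
A(r,r')=|\{1\leq m,m'\leq x\,\mid\, mr'\equiv m'r\mods q\}|,\qquad
W(r,r')=\sum_{h^kr^{\ell}=h'^kr'^{\ell}}|\beta(h)\beta(h')|.
$$
By symmetry, it is enough to consider $r'\leq r$. Let $g=(r,r')$. A pair
counted by $A(r,r')$ satisfies $mr'/g-m'r/g=jq$ for an integer $j$ with
$|j|\leq Nr/(gq)$. The value of $j$ determines $m$ modulo $r/g$, and $(j,m)$
determines~$m'$. As $r\leq N$, it follows that
$$
A(r,r')\ll\Bigl(1+\frac{Nr}{gq}\Bigr)\frac{Ng}r=\frac{Ng}r+\frac{N^2}q.
$$
In the sum $W(r,r')$, each of $h$, $h'$ determines the other up to $k$ choices.
Moreover $(h,h',r)$ determines $r'$ up to $|\ell|$ choices, because $R<q$. With
Cauchy's inequality and~\eqref{eq-beta}, these two facts give respectively
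$$
W(r,r')\ll\frac Nq,\qquad \sum_{r,r'\leq R}W(r,r')\ll R(\log q)^2.
$$
We use the first bound against the term $Ng/r$, and the second against $N^2/q$,
to get
$$
\sum_{u,t}\nu(u,t)^2\ll\frac{N^2}q
\Bigl(\sum_{r\leq R}\sum_{r'\leq r}\frac{(r,r')}r+R(\log q)^2\Bigr).
$$
The sum over $r'$ is at most the number of divisors of~$r$, so the double sum
is $O(R\log q)$. This proves~\eqref{eq-nu}.

\textbf{Step 3: H\"older's inequality.} By~\eqref{eq-nu} and
Proposition~\ref{pr-fourth}, summing over $u\in\Fqt$ and $t\in\mathcal T$, we
have
\begin{align*}
\sum\nu|B|&\leq\Bigl(\sum\nu\Bigr)^{1/2}\Bigl(\sum\nu^2\Bigr)^{1/4}
\Bigl(\sum|B|^4\Bigr)^{1/4}\\
&\ll(NR)^{1/2}\Bigl(\frac{N^2R}q\Bigr)^{1/4}(qX^4)^{1/4}\log q
=NR^{3/4}X\log q.
\end{align*}
Thus~\eqref{eq-shift} gives
$D_H(x,y)\ll NR^{-1/4}\log q+RX\ll N^{13/14}\log q$.
\end{proof}

\subsection{The linear case}

For $\rho\in\Fqt$, let
$$
S_{\rho}=\{(m,n)\in(\Fqt)^2\,\mid\, n=\rho m\},\qquad
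\Lambda_{\rho}=\{(m,n)\in\Zz^2\,\mid\, n\equiv\rho m\mods q\}.
$$

\begin{proposition}\label{pr-line}
Let $\lambda$ be the length of a shortest non-zero vector of~$\Lambda_{\rho}$.
For $0<x,y\leq N\leq q$, we have $D_{S_{\rho}}(x,y)\ll1+N/\lambda$.
\end{proposition}

\begin{proof}
The lattice has covolume~$q$, so $\lambda^2\ll q$ by Minkowski's theorem. Its
points lie on lines parallel to a shortest vector, with spacing $\lambda$ along
each line and spacing $d=q/\lambda\gg\lambda$ between the lines. The box
$(0,x]\times(0,y]$ meets $O(1+N/\lambda)$ of these lines, and a section of
length~$w$ contains $w/\lambda+O(1)$ lattice points. As a function of the
position of the line, $w$ is unimodal by convexity, is at most $2N$, and has
integral~$xy$. So the lengths of the sections add up to $xy/d+O(N)$, and the
box contains $xy/q+O(1+N/\lambda)$ lattice points. Apart from $(q,q)$, these
are the points counted by $C_{S_{\rho}}(x,y)$. Since
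$C_{S_{\rho}}(x,q)=x+O(1)$, the result follows.
\end{proof}

\section{First steps of the proof}\label{sec-start}

Let $\zeta(s,t)$ be the Hurwitz zeta function, the continuation of
$\sum_{j\geq0}(j+t)^{-s}$. For $1\leq m<q$ and $S\subset(\Fqt)^2$, put
$$
f(m)=q^{-1/2}\zeta\Bigl(\frac12,\frac mq\Bigr),\qquad
M(S)=\sum_{(m,n)\in S}f(m)f(n).
$$
We have $L(\demi,\chi)=\sum_{m=1}^{q-1}\chi(m)f(m)$ for every character~$\chi$
modulo~$q$. Orthogonality therefore gives the exact formula
\begin{equation}\label{eq-exact}
M_{a,b}(q)=M(H).
\end{equation}
The next proposition shows that, if the discrepancy is small, only the points
near the origin matter.

\begin{proposition}\label{pr-transfer}
Let $S\subset H$, $1\leq Z\leq q$ and $\theta>0$. Suppose that
$|D_S(x,y)|\leq\theta N$ whenever $Z\leq N\leq q$ and $0<x,y\leq N$. Then
\begin{equation}\label{eq-transfer}
M(S)=\sum_{\substack{(m,n)\in S\\ m,n\leq Z}}
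\Bigl(\frac1{\sqrt m}-\frac1{\sqrt Z}\Bigr)
\Bigl(\frac1{\sqrt n}-\frac1{\sqrt Z}\Bigr)
+O\Bigl(\frac Zq+\theta^{1/2}\log q\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $x>0$ and $1\leq m<q$, let
$$
\psi_x(m)=|\{1\leq j\leq x\,\mid\, j\equiv m\mods q\}|-\frac xq.
$$
This is $q$-periodic in~$x$, and satisfies $|\psi_x(m)|\leq1$ and
$\sum_m|\psi_x(m)|\leq2x$. Partial summation gives
$$
q^{-s}\zeta\Bigl(s,\frac mq\Bigr)=\frac s{q(s-1)}
+s\int_1^{\infty}\psi_x(m)x^{-s-1}dx
$$
for $\mathrm{Re}(s)>1$, hence for $\mathrm{Re}(s)>0$ by continuation. For
$0<s<1$, the first term on the right equals $s\int_0^1\psi_x(m)x^{-s-1}dx$.
Thus $f(m)=\frac12\int_0^{\infty}\psi_x(m)x^{-3/2}dx$, and
\begin{equation}\label{eq-integral}
M(S)=\frac14\int_0^{\infty}\!\!\int_0^{\infty}\Delta(x,y)
\frac{dx\,dy}{(xy)^{3/2}},\qquad
\Delta(x,y)=\sum_{(m,n)\in S}\psi_x(m)\psi_y(n).
\end{equation}
Since $S$ has at most $k$ points in each row and column, we always have
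$\Delta(x,y)\ll\min(x,y)$, and for $x,y\leq q$ we have
\begin{equation}\label{eq-delta}
\Delta(x,y)=D_S(x,y)-\frac xqD_S(q,y)=C_S(x,y)+O\Bigl(\frac{xy}q\Bigr).
\end{equation}

By the last expression, the square $x,y\leq Z$ contributes
to~\eqref{eq-integral} the sum in~\eqref{eq-transfer}, with an error $O(Z/q)$.

Suppose now that $N=\max(x,y)>Z$. The middle expression in~\eqref{eq-delta} and
the hypothesis give $|\Delta(x,y)|\leq2\theta\min(N,q)$; if $N>q$, we first
reduce $x$ and $y$ to $(0,q]$ by periodicity. We combine this with
$\Delta(x,y)\ll\min(x,y)$ and integrate over the smaller variable, using
$\int_0^{\infty}\min(z,V)z^{-3/2}dz=4\sqrt V$. The contribution of this region
is then
$$
\ll\int_Z^{\infty}\bigl(\theta\min(N,q)\bigr)^{1/2}\frac{dN}{N^{3/2}}
\ll\theta^{1/2}\log q,
$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{th-1} when $a+b\neq0$}

Take $Z=\frac12q^{1/(k+|\ell|)}$. By Proposition~\ref{pr-curve}, we can apply
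Proposition~\ref{pr-transfer} to $S=H$ with $\theta\ll Z^{-1/14}\log q$. The
error term in~\eqref{eq-transfer} is
$$
\ll q^{-1/2}+Z^{-1/28}(\log q)^{3/2}\ll q^{-\delta}.
$$
In view of~\eqref{eq-exact}, it suffices to show that the sum
in~\eqref{eq-transfer} is $\alpha(a,b)+O(Z^{-1/4})$. Its terms satisfy
$m^{|\ell|}n^k<q$, so the congruence defining $H$ is an equality of integers.

\textbf{Case 1.} If $ab>0$, then $\ell<0$ and the equality is
$m^{|\ell|}n^k=1$. The only term is $(m,n)=(1,1)$, and it equals
$1+O(Z^{-1/2})$.

\textbf{Case 2.} If $ab<0$, then $0<\ell<k$ and the equality is $n^k=m^{\ell}$.
Write $k/\ell=k'/\ell'$ in lowest terms, so that $k'\geq2$, and put
$$
\sigma=\frac{k'+\ell'}2=\frac{|a|+|b|}{2(a,b)}.
$$
The solutions are $(m,n)=(r^{k'},r^{\ell'})$ with
$1\leq r\leq Z^{1/k'}\leq Z^{1/2}$. The sum is therefore
$$
\sum_{r\leq Z^{1/k'}}\Bigl(\frac1{r^{\sigma}}
+O\Bigl(\frac1{\sqrt{rZ}}\Bigr)\Bigr)=\zeta(\sigma)+O(Z^{-1/4}),
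$$
because $(\sigma-1)/k'\geq(k'-1)/(2k')\geq1/4$. This proves part~(2).

\section{Proof of Theorem~\ref{th-1} when $a+b=0$}

Here $\ell=k=|a|$, and $H$ is the disjoint union of the lines $S_{\rho}$ with
$\rho^k=1$. By~\eqref{eq-exact},
\begin{equation}\label{eq-lines}
M_{a,b}(q)=\sum_{\rho^k=1}M(S_{\rho}).
\end{equation}

\subsection{The lines with $\rho\neq\pm1$}

These occur only if $k\geq3$. Take $Z=\frac12q^{1/k}$, and suppose that
$(m,n)\in\Lambda_{\rho}$ is non-zero with $|m|,|n|\leq Z$. Then $n^k-m^k$ is
divisible by~$q$ and smaller than~$q$ in absolute value, so $n=\pm m$. This
forces $\rho=\pm1$, a contradiction. Hence the sum in~\eqref{eq-transfer} is
empty for $S=S_{\rho}$, and $\lambda>Z$. By Proposition~\ref{pr-line}, we can
take $\theta\ll1/Z$ in Proposition~\ref{pr-transfer}, and we obtain
\begin{equation}\label{eq-other}
M(S_{\rho})\ll q^{-1/(2k)}\log q\ll q^{-\delta}.
\end{equation}

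\subsection{The two diagonals}

\begin{proposition}\label{pr-diagonal}
We have
$$
M(S_1)=\log q+\gamma-\log8\pi+O(q^{-1/2}),\qquad
M(S_{-1})=-\frac{\pi}2+O(q^{-1/2}).
$$
\end{proposition}

\begin{proof}
For $\frac14\leq s\leq\frac12$ and $0<t<1$, put
$$
g_+(s,t)=\zeta(s,t)^2-t^{-2s},\qquad g_-(s,t)=\zeta(s,t)\zeta(s,1-t).
$$
Then
$$
M(S_1)=\sum_{m=1}^{q-1}\frac1m
+\frac1q\sum_{m=1}^{q-1}g_+\Bigl(\frac12,\frac mq\Bigr),\qquad
M(S_{-1})=\frac1q\sum_{m=1}^{q-1}g_-\Bigl(\frac12,\frac mq\Bigr).
$$
The function $\zeta(s,t)-t^{-s}=\zeta(s,1+t)$ is smooth on
$[\frac14,\frac12]\times[0,1]$, so that, uniformly in~$s$,
$$
g_{\pm}(s,t)\ll(t(1-t))^{-1/2},\qquad
\partial_tg_{\pm}(s,t)\ll(t(1-t))^{-3/2}.
$$
Hence $q^{-1}g_{\pm}(\demi,m/q)$ differs from the integral of
$g_{\pm}(\demi,t)$ over $|t-m/q|\leq1/(2q)$ by
$O(q^{-1/2}\min(m,q-m)^{-3/2})$. The two remaining ends of $(0,1)$ contribute
$O(q^{-1/2})$ to the integral. So the two Riemann sums equal
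$I_{\pm}(\demi)+O(q^{-1/2})$, where $I_{\pm}(s)=\int_0^1g_{\pm}(s,t)\,dt$.
Moreover $I_{\pm}$ is continuous on $[\frac14,\frac12]$ by dominated
convergence.

To compute $I_{\pm}(\demi)$, we use Hurwitz's
formula~\cite[Th.\,12.6]{Apostol}: for $0<s<1$ and $0<t<1$,
\begin{equation}\label{eq-hurwitz}
\zeta(s,t)=\frac{2\Gamma(1-s)}{(2\pi)^{1-s}}
\sum_{h\geq1}\frac{\sin(2\pi ht+\pi s/2)}{h^{1-s}}.
\end{equation}
Let $s=(1-\eps)/2$ with $\eps>0$ small. Parseval's identity gives
$$
I_+(s)=J(\eps)-\frac1{\eps},\qquad I_-(s)=-J(\eps)\sin\frac{\pi\eps}2,
\qquad
J(\eps)=\frac{2\,\Gamma(\frac{1+\eps}2)^2\,\zeta(1+\eps)}{(2\pi)^{1+\eps}}.
$$
From $\zeta(1+\eps)=\eps^{-1}+\gamma+O(\eps)$, $\Gamma(\demi)^2=\pi$ and
$(\Gamma'/\Gamma)(\demi)=-\gamma-\log4$, we get
$J(\eps)=\eps^{-1}-\log8\pi+O(\eps)$. Letting $\eps\to0$ yields
$I_+(\demi)=-\log8\pi$ and $I_-(\demi)=-\pi/2$. Since
$\sum_{m<q}1/m=\log q+\gamma+O(1/q)$, the proposition follows.
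\end{proof}

The term $\rho=1$ is always present in~\eqref{eq-lines}, and the term $\rho=-1$
is present exactly when $a$ is even. Part~(1) of Theorem~\ref{th-1} now follows
from~\eqref{eq-other} and Proposition~\ref{pr-diagonal}.

\end{document}
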